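# The Jacobi identity alone: nonlinear brackets on AV-bundles and Lie affgebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grabowska, Grabowski and Urbański identified Lie affgebroids with the bi-affine, skew-symmetric, first-order brackets on the dual AV-bundle that satisfy the Jacobi identity and close on affine sections. We remove bi-affinity, skew-symmetry and the bound on the order simultaneously. Under a sharp nondegeneracy condition, only two new phenomena occur: a central section can be added, and there is a cubic family generating symplectic transvections. The main tool is a nonlinear version of Kirillov's theorem on local Lie algebras.

## 1. Known results and new results

### 1.1 Background

An *AV-bundle* $Z\to N$ is an affine bundle modelled on $N\times\mathbb R$. An *affine Lie bracket* on an affine space is a skew-symmetric bi-affine map into the model vector space that satisfies the Jacobi identity. An affine Lie bracket $\operatorname{Sec}Z\times\operatorname{Sec}Z\to C^\infty(N)$ is *aff-Jacobi* if it has order at most one in each argument.

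Let $A\to M$ be an affine bundle modelled on $V$. A *Lie affgebroid* structure is an affine Lie bracket on $\operatorname{Sec}A$ with an affine anchor $\varrho:A\to TM$, such that the linear part of $[a,\cdot]$ satisfies $[a,fX]=f[a,X]+\varrho(a)(f)X$. An element $c$ of the model space is *central* for an affine Lie bracket if $[a,b+c]=[a,b]$ for all $a,b$.

Suppose $A$ is *special*, meaning that a nowhere vanishing section $v^0$ of $V$ is given. The dual $A^\#$ consists of the affine functions on the fibres of $A$ whose linear part takes $v^0$ to $1$. It is an AV-bundle over
$$N=\{y\in V^*:\langle y,v^0\rangle=1\}.$$
As in [1], sections of $A$ are identified with the affine sections of $A^\#\to N$, and sections of $V$ with the fibrewise affine functions on $N$. An operation *closes on affine sections* if it takes pairs of affine sections to affine functions. The main theorem of [1], which builds on [2, 3], is the following.

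**Theorem 0** ([1, §12]). *Let $\operatorname{rank}A\ge2$. Restriction to affine sections is a bijection from the aff-Jacobi brackets on $A^\#$ that close on affine sections to the Lie affgebroid structures on $A$.*

The rank condition is omitted in [1] but is needed. In rank one $N=M$, so every Poisson bracket on $M$ closes on affine sections (compare [3]).

In the bilinear setting some axioms are known to be redundant. Kirillov [4] proved that local Lie brackets on a line bundle have first order, and Grabowski [5] gave an algebraic version. Grabowski and Marmo [6] showed that skew-symmetry also follows from the Jacobi identity. Later work on affine brackets, including [7] and the recent [8], keeps bi-affinity as an axiom.

Fritz [9] proposed Lie quandles as nonlinear Lie algebras, and Elhamdadi and Virgin [10] study their classification on manifolds. I know of no earlier classification of nonlinear *differential* operations satisfying the Jacobi identity. The closest analogue is Ritt's work on associative differential operations [11].

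### 1.2 Nonlinear brackets

Consider operations $Q:\operatorname{Sec}Z\times\operatorname{Sec}Z\to C^\infty(N)$ given locally by a smooth function of $z\in N$ and of finite jets of the two arguments. We assume this function is *fibrewise analytic*: for each fixed $z$, it and all its partial derivatives are real-analytic on the whole space of jets. Every differential polynomial with smooth coefficients qualifies, and in particular every bi-affine differential operator.

Let $Q_1(\sigma,\tau)$ and $Q_2(\sigma,\tau)$ be the linearizations of $Q$ in its first and second arguments. They are linear differential operators.

**Definition.** Such an operation is a *bracket* if
$$Q_2(\sigma,\rho)\,Q(\tau,\rho)=Q_1(\tau,\rho)\,Q(\sigma,\tau)+Q_2(\tau,\rho)\,Q(\sigma,\rho).\tag{1}$$

For bi-affine $Q$ this is the usual identity $\{\sigma,\{\tau,\rho\}\}=\{\{\sigma,\tau\},\rho\}+\{\tau,\{\sigma,\rho\}\}$. In general it says that each $Q(\sigma,\cdot)$ is an infinitesimal automorphism of $Q$, which is the infinitesimal form of self-distributivity in [9, 10]. We assume no linearity, no skew-symmetry and no prescribed order.

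### 1.3 Results

**Theorem A (nonlinear Kirillov theorem).** *Let $Q$ be a bracket on an AV-bundle over $N$. Every point of an open dense subset of $N$ has a trivializing neighbourhood $U$ on which either $Q(\sigma,\tau)$ is independent of $\sigma$, or*
$$\Phi_u(\tau)\,Q(\sigma,\tau)=\{\Phi(\sigma),\Phi(\tau)\}+h.\tag{2}$$
*Here $\Phi(z,u)$ is fibrewise analytic on $U\times\mathbb R$ and nonconstant on each fibre, $\{\cdot,\cdot\}$ is an affine Lie bracket on $C^\infty(U)$, and $h$ is central. Moreover, one of the following holds:*

* **(J)** *$\{\cdot,\cdot\}$ is aff-Jacobi, with nowhere vanishing bilinear part;*
* **(D)** *$\{S,T\}=D(T-S)$ for a nowhere vanishing linear differential operator $D$, and $\Phi_u$ has no zeros.*

Thus the affine structure itself, and not only the Leibniz rule, is forced by the Jacobi identity.

Call an operation on $\operatorname{Sec}A$ *split* over an open set if it has the form $F(a)+G(b)$ there. Call it *nondegenerate* if it is split over no nonempty open set. For a Lie affgebroid this means that the induced Lie algebroid bracket on $V$ vanishes identically on no nonempty open set. A bracket closing on affine sections is *nondegenerate* if its restriction is.

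**Theorem B (main theorem).** *Let $A$ be a special affine bundle of rank at least two. Every nondegenerate bracket on $A^\#$ that closes on affine sections has first order.*

*Restriction is a bijection from these brackets onto the nondegenerate smooth first-order operations $\operatorname{Sec}A\times\operatorname{Sec}A\to\operatorname{Sec}V$ that have one of the following forms near each point of an open dense subset of $M$:*

* **(L)** *$[a,b]=[a,b]_0+c$, where $[\cdot,\cdot]_0$ is a Lie affgebroid bracket and $c$ is central;*
* **(S)** *$[a,b]=\omega(a-o,b-o)\,(a-o)$, where $o$ is a section of $A$ and $\omega$ is a nowhere vanishing section of $\Lambda^2V^*$.*

*More precisely, each such bracket determines a global smooth section $\omega$ of $\Lambda^2V^*$. Form (S) holds on all of $\{\omega\ne0\}$, and form (L) holds on all of $M\setminus\operatorname{supp}\omega$.*

The operation (S) generates the transvections of the known *symplectic quandles* [12]. The new point is that it is the only nonlinear alternative to a Lie affgebroid.

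**Corollary C.**

1. *Every skew-symmetric bracket on any AV-bundle is bi-affine.*
2. *In rank at least two, the nondegenerate skew-symmetric brackets on $A^\#$ closing on affine sections correspond bijectively to the nondegenerate Lie affgebroids. The first-order skew-symmetric brackets closing on affine sections correspond bijectively to all Lie affgebroids.*
3. *A Lie affgebroid bracket on a special affine bundle of rank at least two extends uniquely to a bracket on $A^\#$ if and only if it is nondegenerate. Otherwise it has extensions of arbitrarily high order.*

Part 2 contains Theorem 0, and part 3 shows that the nondegeneracy condition is sharp. For example, over a base of positive dimension, the canonical phase and contact brackets of [1, Examples 7, 8] are determined by their values on affine sections among all nonlinear brackets of all orders.

Theorem 0 is the only cited result used in the proofs. The method of comparing highest-order terms goes back to [4–6].

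## 2. Proof of Theorem A

### 2.1 Conventions

It suffices to find one suitable $U$ inside an arbitrary nonempty open set. We therefore work in a chart, trivialize $Z$, shrink $U$ freely, and usually suppress $z$.

A prime on a differential expression denotes its linearization. The *order* of a family of linear operators is the maximum over the family and over $U$. Its *symbol* is the part of that order, with $\partial_i$ replaced by $\zeta_i$. Symbols multiply under composition. For operators of orders $m,r$ with symbols $p,g$, the part of order $m+r-1$ of the commutator has symbol
$$\{p,g\}_{\rm can}=\sum_i(p_{\zeta_i}g_{z^i}-p_{z^i}g_{\zeta_i}).$$

**Cancellation.** If a fibrewise analytic expression is not identically zero, we shrink $U$ so that it is not identically zero over any point. It is then nonzero on an open dense set of jets over every point, and can be cancelled from identities.

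**Change of fibre coordinate.** Suppose $\Phi(z,s_0)=0$ and $\Phi_u(z,s_0)\ne0$. After shrinking $U$, the formula
$$\widetilde Q(\Phi(\sigma),\Phi(\tau))=\Phi_u(\tau)Q(\sigma,\tau)$$
defines an operation on functions with values in a small interval around $0$. It satisfies (1): by the chain rule, each side of (1) is multiplied by $\Phi_u(\rho)$ and acquires the same extra term $\Phi_{uu}(\rho)Q(\sigma,\rho)Q(\tau,\rho)$.

If $\Phi$ is fibrewise analytic and $\widetilde Q=\{\cdot,\cdot\}+h$ on that interval, then (2) holds for all jets by analytic continuation.

If $Q_1\equiv0$, we are in the first alternative of the theorem. Otherwise let $k\ge0$ be the order of $Q_1$, and let $\alpha(\sigma,\tau)$ be its symbol.

### 2.2 Symmetries

Call a differential expression $P(u)$ a *symmetry* if
$$P'(\rho)Q(\tau,\rho)=Q_1(\tau,\rho)P(\tau)+Q_2(\tau,\rho)P(\rho).\tag{3}$$
By (1), each $Q(\sigma,\cdot)$ is a symmetry. Differentiating in $\sigma$ shows that
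$$G_{\sigma,f}(u)=Q_1(\sigma,u)f$$
is a symmetry for all functions $\sigma,f$. Linearizing (3) in $\tau$ gives
$$P'(\rho)\circ Q_1(\tau,\rho)-Q_1(\tau,\rho)\circ P'(\tau)=\frac{d}{d\varepsilon}\Big|_{0}Q_1\big(\tau+\varepsilon P(\tau),\rho+\varepsilon P(\rho)\big).\tag{4}$$

The right side has order at most $k$. If $P'$ has order $m\ge1$ and symbol $p$, the terms of order $m+k$ give $(p(\rho)-p(\tau))\alpha(\tau,\rho)=0$. Cancelling $\alpha$, we obtain:

**Lemma 1.** *If a symmetry $P$ has positive order, the symbol of $P'(u)$ is independent of $u$.*

We distinguish two cases. In Case I the coefficients of $Q_1(\sigma,u)$ depend on some derivative of $u$. In Case II they depend on $u$ at most through its value.

### 2.3 Case I

**Step 1: first order in the second argument.** Let $r\ge1$ be the highest order of a derivative of $u$ occurring in $Q_1(\sigma,u)$. Let $g(\sigma,f)$ be the symbol of degree $r$ of $G_{\sigma,f}'(u)$. By Lemma 1 it is independent of $u$.

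The map $f\mapsto g(\sigma,f)$ is a nonzero linear differential operator. Write its symbol as $\hat g(\sigma;\zeta,\theta)$, where $\theta$ is the covector associated with $f$. Shrink $U$ so that $\hat g$ can be cancelled.

Suppose some $P=Q(\sigma_0,\cdot)$ has order $m\ge2$, and let $p$ be the symbol of $P'$. Apply (4), with $\tau=\sigma$, to $f$. Writing $G=G_{\sigma,f}$, we get
$$P'(\rho)G(\rho)-G'(\rho)P(\rho)=Q_1(\sigma,\rho)P'(\sigma)f+\frac d{d\varepsilon}\Big|_0Q_1(\sigma+\varepsilon P(\sigma),\rho)f.$$
The right side has order at most $r$ in $\rho$. The linearization of the left side in $\rho$ is
$$[P'(\rho),G'(\rho)]+\frac d{d\varepsilon}\Big|_0\Big(P'(\rho+\varepsilon G(\rho))-G'(\rho+\varepsilon P(\rho))\Big).$$
By Lemma 1 the second summand has order at most $\max(m,r)-1$.

Since $m+r-1>\max(r,m-1)$, it follows that $\{p,g(\sigma,f)\}_{\rm can}=0$ for all $f$. The highest derivatives of $f$ now give
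$$\Big(\sum_ip_{\zeta_i}\theta_i\Big)\hat g=0.$$
This is impossible, because $p$ is nonzero and homogeneous of positive degree.

Hence $Q(\sigma,\cdot)$ has order at most one. By Lemma 1,
$$Q(\sigma,u)=\xi(\sigma)u+\eta(\sigma;u),\tag{5}$$
where $\xi(\sigma)$ is a vector field and $\eta$ depends on $u$ only through its value. Since we are in Case I, $\xi'\not\equiv0$.

**Step 2: first order in the first argument.** Let $P(u)=Xu+w(z,u)$ be a symmetry, where $X$ is a vector field. The coefficients of $d\rho$ in (3) give
$$\xi'(\tau)P(\tau)=[X,\xi(\tau)].\tag{6}$$
For $P=G_{\sigma,f}$ this reads
$$\xi'(\tau)Q_1(\sigma,\tau)f=[\xi'(\sigma)f,\xi(\tau)].$$

Let $l\le k$ be the order of $\xi'$, and let $v(\sigma;\zeta)$ be its vector-valued symbol. In $f$, the left side has order exactly $l+k$ and the right side has order exactly $l+1$. Hence $k=1$, and
$$\alpha(\sigma,\tau;\zeta)\,v(\tau;\zeta)=-\langle\xi(\tau),\zeta\rangle\,v(\sigma;\zeta).\tag{7}$$

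**Step 3: finding the fibre coordinate.** We claim that, at each $z$, the symbol $v(\sigma)$ depends only on $\sigma(z)$, and that all the $v(\sigma)$ are proportional.

If $l=0$, the first assertion is clear. The second follows by wedging (7) with $v(\tau)$.

Let $l=1$. Fix a 1-jet $\tau_0$ at $z$ and a covector $\zeta$. Let $\tau_\varepsilon$ have the same value as $\tau_0$ and differential $d\tau_0+\varepsilon\zeta$. Put $\varphi(\varepsilon)=\langle\xi(\tau_\varepsilon),\zeta\rangle$, so that $\dot\varphi(\varepsilon)=\langle v(\tau_\varepsilon;\zeta),\zeta\rangle$. By (5),
$$\alpha(\tau_0,\tau_\varepsilon;\zeta)=\alpha_0+\varepsilon\dot\varphi(0)$$
for a constant $\alpha_0$.

Pairing (7) with $\zeta$ shows that $(\alpha_0+\varepsilon\dot\varphi(0))\varphi(\varepsilon)$ has derivative zero on all of $\mathbb R$. If $\dot\varphi(0)\ne0$, the first factor has exactly one zero. This forces $\varphi\equiv0$, a contradiction. So $\dot\varphi(0)=0$.

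Writing $\sigma_i=\partial_i\sigma$, we have shown that the matrix $\partial\xi^j/\partial\sigma_i$ is always skew-symmetric. The tensor $\partial^2\xi^j/\partial\sigma_i\partial\sigma_n$ is therefore skew in $i,j$ and symmetric in $i,n$, so it vanishes. Thus $v(\sigma)$ is a skew matrix depending only on $\sigma(z)$.

Choose $\tau$ with $v(\tau)\ne0$ and $\xi(\tau)\ne0$ at $z$. Since $v(\tau)$ has rank at least two, it does not vanish identically on the hyperplane $\langle\xi(\tau),\zeta\rangle=0$. By (7), the linear form $\alpha(\sigma,\tau;\cdot)$ vanishes on that hyperplane, and so is a multiple of $\langle\xi(\tau),\cdot\rangle$. By (7) again, $v(\sigma)$ is a multiple of $v(\tau)$. This proves the claim.

Choose a constant $s_0$ and shrink $U$ so that $v_0=v(s_0)$ vanishes nowhere. Then $v(\sigma)=\mu(\sigma)v_0$, where $\mu(z,u)$ is fibrewise analytic and $\mu(z,s_0)=1$. Change the fibre coordinate by
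$$\Phi(z,u)=\int_{s_0}^u\mu(z,s)\,ds.$$
The new operation has the form (5), with $\widetilde\xi(\Phi(\sigma))=\xi(\sigma)$, so $\widetilde v=v_0$. We drop the tildes. Equation (7) becomes
$$\alpha(\sigma,\tau;\zeta)=-\langle\xi(\tau),\zeta\rangle.\tag{8}$$

**Step 4: bi-affinity.** Linearize (6) in $\tau$ and take the terms of order $l$. Since $v=v_0$ is independent of $\tau$, we get
$$w_u(\tau)\,v_0=\mathcal L_Xv_0,$$
where $\mathcal L$ is the Lie derivative. Hence $w$ is affine in $u$. Applied to $P=Q(\sigma,\cdot)$, this shows that $Q$ is affine in its second argument.

Then $\alpha(\sigma,\tau)$ is affine in $\tau$, so $\xi$ is affine by (8). Thus $\xi'$ is a fixed linear operator, and (6) gives
$$\xi'Q(\sigma,\tau)=[\xi(\sigma),\xi(\tau)].$$
Consequently $\xi'\circ Q_1(\sigma,\tau)$ is independent of $\sigma$. Since $v_0$ vanishes nowhere, so is $Q_1(\sigma,\tau)$. Therefore $Q$ is bi-affine. It extends to all functions, and the polynomial identity (1) persists.

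**Step 5: the central term.** By (5) and (8), $H(u)=Q(u,u)$ depends only on the value of $u$. Setting $\sigma=\tau$ in (1) gives $Q_1(\tau,\rho)H(\tau)=0$. The coefficient of $d\tau$ here is $-H_u(\tau)\xi(\rho)$. Hence $H=h(z)$, and $Q_1h=0$.

The operation $\{\cdot,\cdot\}=Q-h$ is bi-affine and vanishes on the diagonal, so it is skew-symmetric. Then $Q_2h=0$ as well. Thus $h$ is central and $\{\cdot,\cdot\}$ satisfies (1). Its bilinear part vanishes nowhere, because $v_0$ vanishes nowhere. This is alternative (J).

### 2.4 Case II

Now $Q(\sigma,u)-Q(\bar\sigma,u)$ depends on $u$ only through its value. Let $m$ be the order of $Q_2$. If $m\ge1$, this observation and Lemma 1 show that the symbol of $Q_2$ is independent of both arguments. Denote it by $-\gamma(z,\zeta)$.

Equation (3) for $P=G_{\sigma,f}$ is
$$Q_1(\tau,\rho)\circ Q_1(\sigma,\tau)+Q_2(\tau,\rho)\circ Q_1(\sigma,\rho)=Q(\tau,\rho)\,\partial_uQ_1(\sigma,u)|_{u=\rho}.\tag{9}$$
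Its right side has order at most $k$.

**Subcase $\max(k,m)\ge1$.** The leading terms on the left of (9) must cancel. Hence $m=k$ and
$$\alpha(\tau,\rho)\alpha(\sigma,\tau)=\gamma\,\alpha(\sigma,\rho).$$
In particular, $\gamma(z,\cdot)\ne0$ for every $z$. Setting $\sigma=\tau$ gives $\alpha(\tau,\tau)=\gamma$. Setting $\rho=\sigma$ then gives $\alpha(\tau,\sigma)\alpha(\sigma,\tau)=\gamma^2$.

At a fixed $z$, the polynomial $\gamma^2$ has finitely many divisors up to scalars, and the space of jets is connected. Therefore $\alpha=\lambda\gamma$, where $\lambda$ is a nowhere vanishing scalar satisfying
$$\lambda(\sigma,\tau)\lambda(\tau,\rho)=\lambda(\sigma,\rho).$$
The function $\mu(u)=1/\lambda(0,u)$ depends only on $z$ and the value of $u$, and $\lambda(\sigma,\tau)=\mu(\sigma)/\mu(\tau)$. Change the fibre coordinate by $\Phi=\int_0^u\mu$. In the new coordinate $\alpha=\gamma$.

Take $P=G_{\sigma,f}$ in (4). The terms of order $k$ give $P_u(\rho)=P_u(\tau)$. Hence
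$$Q_1(\sigma,u)=K(\sigma)+u\,C(\sigma),$$
where $K$ has symbol $\gamma$ and $C$ has order less than $k$. The coefficient of $\rho$ in (4) now gives
$$\frac d{d\varepsilon}\Big|_0C(\tau+\varepsilon P(\tau))=-C(\tau)\circ\big(C(\sigma)f\big),$$
where the function $C(\sigma)f$ acts by multiplication.

Suppose $C\not\equiv0$, and let $e$ be a nonzero coefficient of highest order in $C$. The last equation implies the following identity of operators in $f$:
$$e'(\tau)\circ Q_1(\sigma,\tau)=-e(\tau)\,C(\sigma).$$
If $e'\not\equiv0$, the left side has order at least $k$, while the right side has smaller order. So $e'=0$. Then $e(\tau)C(\tau)=0$, and hence $e^2=0$, a contradiction.

Thus $C=0$. Equation (4) now says that $e'(\tau)\circ K(\sigma)=0$ for every coefficient $e$ of $K$, so $K$ is independent of $\sigma$. Equation (9) becomes $(K+Q_2)\circ K=0$, whence $Q_2=-K$.

Therefore $Q(\sigma,\tau)=K(\sigma-\tau)+h$. Setting $\sigma=\tau$ in (1) gives $Kh=0$. This is alternative (D).

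**Subcase $k=0$, $m\le0$.** Here $Q=q(s,t)$ depends only on $z$ and the two values, and (1) reads
$$q_2(s,u)q(t,u)=q_1(t,u)q(s,t)+q_2(t,u)q(s,u).\tag{10}$$
Setting $s=t$ and cancelling $q_1$ gives $q(t,t)=0$.

Put $\kappa(t)=q_2(t,t)$. Differentiating (10) in $u$ at $u=t$ gives $\kappa'(t)q(s,t)=0$, so $\kappa$ depends only on $z$. Setting $u=s$ in (10) gives
$$\kappa\,q(t,s)=q_1(t,s)q(s,t).$$
Hence $\kappa$ vanishes nowhere. Combining this with the same identity with $s,t$ interchanged gives $\kappa^2=q_1(t,s)q_1(s,t)$. So $q_1$ has no zeros.

Near $u=0$ define
$$\Phi(u)=u\exp\int_0^u\Big(\frac{\kappa}{q(0,s)}-\frac1s\Big)ds.$$
The integrand is smooth, and $\Phi_u\,q(0,u)=\kappa\Phi$. In the new coordinate $q(0,u)=\kappa u$, so (10) with $s=0$ becomes Euler's equation $q=tq_1+uq_2$. A solution that is smooth at the origin is linear, so it equals $\kappa(u-t)$.

In the original coordinate this says that
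$$\Phi_u(t)q(s,t)=\kappa(\Phi(t)-\Phi(s))$$
near zero. In particular, $\Phi_u(s)=-q_1(s,0)/\kappa$. This formula extends $\Phi$ fibrewise analytically to $U\times\mathbb R$, with nowhere vanishing derivative. We again obtain (D). ∎

## 3. Proof of Theorem B

Choose a local section of $A$ as origin, and affine bundle coordinates $(x,y)$ on $N$. Affine sections are then the functions $a_0(x)+\sum a_i(x)y^i$, and there is at least one coordinate $y^i$. We use two elementary facts:

* every 1-jet at a point of $N$ is the 1-jet of an affine section;
* an affine function on a fibre is determined by its restriction to any nonempty open set.

Neighbourhoods from Theorem A will be taken in the product form $W\times O$, with $W\subset M$.

Let $Q$ be a nondegenerate bracket closing on affine sections, and write $[a,b]=Q(a,b)$.

### Step 1: only alternative (J) occurs

If $Q$ is independent of its first argument on $W\times O$, then $[\cdot,\cdot]$ is split over $W$, which is excluded.

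Suppose (D) holds on $W\times O$. For affine sections $a,\bar a,b$,
$$Q(a,b)-Q(\bar a,b)=\frac{g}{\Phi_u(b)},\qquad g=D\big(\Phi(\bar a)-\Phi(a)\big).$$
If $g\equiv0$ for all $a,\bar a$, the restriction is again split. Otherwise fix $a,\bar a$ and shrink so that $g$ has no zeros.

For fixed $x$, the function $g(x,y)/\Phi_u(x,y,u)$ on $O\times\mathbb R$ is affine along the graph of every affine function of $y$. Its Hessian therefore vanishes on all nonvertical vectors, and hence vanishes identically. Being affine in $u$ and without zeros on $\mathbb R$, this function is independent of $u$.

So $\Phi$ is affine in $u$, and (2) shows that the restriction is split. This is again excluded.

Thus (J) holds locally on a dense open set. By (2) and continuity, the following hold on all of $N$:

* $Q$ has first order in both arguments;
* $Q(\sigma,\tau)(z)$ is affine in $d\sigma(z)$ when $\sigma(z)$ and $\tau$ are fixed.

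In particular, $Q$ is determined by its restriction to affine sections. This proves injectivity.

### Step 2: the bracket is quadratic in its first argument

Fix $x$ and $b$. Let $J=J^1_xV$, with projection $e\mapsto\bar e\in V_x$. Define $F:J\to V_x$ by $F(j^1_xa)=[a,b](x)$.

By the second property above, the affine function $F''(e,e)$ on $N_x$ vanishes wherever $\bar e$ vanishes. If $\bar e$ is nonconstant, $F''(e,e)$ is therefore a multiple of $\bar e$. By continuity, $F''(e,e)\wedge\bar e=0$ for all $e$.

In components this reads $F''(e,e)^i\,\bar e^j=F''(e,e)^j\,\bar e^i$. Since $\dim V_x\ge2$, divisibility of polynomials gives
$$F''(e,e)=2\lambda(e)\bar e,$$
where $\lambda$ is a linear form depending smoothly on the point of $J$. Polarize this identity and use the symmetry of the third derivative:
$$F'''(e,e,f)=2(\partial_f\lambda)(e)\,\bar e=(\partial_e\lambda)(e)\,\bar f+(\partial_e\lambda)(f)\,\bar e.$$
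For $\bar e\ne0$, choose $\bar f$ independent of $\bar e$. Then $(\partial_e\lambda)(e)=0$, so $F'''(e,e,e)=0$. Hence $F'''=0$.

We conclude that $[a,b]$ is a polynomial of degree at most two in $j^1a$, with quadratic part
$$\lambda(a,b)\,a.\tag{11}$$
Here $\lambda(a,b)$ is a function on $M$. It depends smoothly on $x$ and the two 1-jets, and linearly on $j^1a$. It follows that $Q(\sigma,\tau)$ has degree at most two in $j^1\sigma$.

### Step 3: the local dichotomy

Work on a neighbourhood $W\times O$ of type (J). Let $L_T$ be the linear part of $\{\cdot,T\}$. Linearizing (2) gives
$$\Phi_u(\tau)\,Q_1(\sigma,\tau)=L_{\Phi(\tau)}\circ\Phi_u(\sigma).$$
The left side is affine in $\sigma$ by Step 2. At each point, the first-order symbol of $L_{\Phi(\tau)}$ is nonzero for some $\tau$, because the bilinear part of $\{\cdot,\cdot\}$ is skew-symmetric and nonzero. Comparing symbols, $\Phi_u$ is affine in $u$.

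If $\Phi_{uu}\equiv0$, then $Q$ is an aff-Jacobi bracket plus a central function on $W\times O$. In particular, $[\cdot,\cdot]$ is bi-affine over $W$.

Otherwise, after shrinking and an affine change of the target coordinate, $\Phi=(u-u_0(z))^2$. With $s=\sigma-u_0$ and $t=\tau-u_0$, equation (2) reads
$$2t\,Q(\sigma,\tau)=\{s^2,t^2\}+h.$$
Taking $t\equiv0$ gives $\{S,0\}+h=0$ for all positive $S$, and hence for all $S$. So $h=0$ and $\{\cdot,\cdot\}$ is bilinear. Write
$$\{S,T\}=\Lambda(dS,dT)+S\,\Gamma T-T\,\Gamma S,$$
with a bivector field $\Lambda$ and a vector field $\Gamma$. Then
$$Q(\sigma,\tau)=s\,\Omega(s,t),\qquad\Omega(s,t)=2\Lambda(ds,dt)+s\,\Gamma t-t\,\Gamma s.\tag{12}$$

Comparing (12) with (11) gives $\Omega(a,b-u_0)=\lambda(a,b)$ for affine $a,b$. Therefore
$$\omega(a,b):=\Omega(a,b),\qquad\nu(a):=-\Omega(a,u_0)$$
are independent of $y$.

For each $y\in O$, these expressions depend on $a$ only through its 1-jet at $(x,y)$. They therefore annihilate $T_x^*M\otimes\ker y\subset J^1_xV$. As $y$ ranges over $O$, these subspaces span $T^*_xM\otimes V_x$. Hence $\nu$ is a section of $V^*$ and, by skew-symmetry, $\omega$ is a section of $\Lambda^2V^*$. Since $\Omega$ vanishes nowhere, neither does $\omega$.

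Put
$$\varpi(a,b)=\omega(a,b)+\nu(a)-\nu(b)=\Omega(a-u_0,b-u_0).$$
Locally choose $a,b$ with $\varpi(a,b)\ne0$. By (12), $u_0$ is the restriction of the affine section
$$o=a-\frac{[a,b]}{\varpi(a,b)}.\tag{13}$$
Thus (S) holds, and $\nu=-\omega(\cdot,o)$.

### Step 4: globalization

Near each point of a dense open subset of $M$, the restriction is either bi-affine or of form (S). By continuity, the smooth expression $\lambda$ in (11) equals $\omega(a,b)+\nu(a)$ everywhere in our trivialization, with smooth sections $\omega$ of $\Lambda^2V^*$ and $\nu$ of $V^*$. The form $\omega$ describes the cubic part of $[a,b]$. It is therefore independent of the origin and globally defined.

Points of form (S) are dense in the open set $\{(\omega,\nu)\ne0\}$. Near any point of this set, some $\varpi(a,b)$ is nonzero, so (13) extends $o$ smoothly. By continuity, (S) and $\nu=-\omega(\cdot,o)$ hold throughout the set. In particular, the set equals $\{\omega\ne0\}$. The section $o$ is unique by (13), so its local definitions agree.

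Over $M\setminus\operatorname{supp}\omega$, the quadratic alternative of Step 3 cannot occur. By density, $Q$ is bi-affine there, $h=Q(\sigma,\sigma)$ is independent of $\sigma$, and $Q-h$ is an aff-Jacobi bracket for which $h$ is central.

The function $h=Q(a,a)$ is affine, so it is a section $c$ of $V$. Hence $Q-h$ closes on affine sections, and Theorem 0 gives (L).

### Step 5: existence

*Form (L).* Let $Q^0$ be the aff-Jacobi extension of $[\cdot,\cdot]_0$ given by Theorem 0. The expression $Q^0(\sigma,\tau+c)-Q^0(\sigma,\tau)$ is independent of $\tau$, has first order in $\sigma$, and vanishes for affine $\sigma$. So it vanishes identically. Thus $c$ is central for $Q^0$, and $Q^0+c$ satisfies (1).

*Form (S).* Take $o$ as origin. Identify functions on $N$ with functions homogeneous of degree one on $\{y\in V^*:\langle y,v^0\rangle>0\}$. The form $\omega$ defines a fibrewise constant Poisson bracket $\{\cdot,\cdot\}_\omega$ on $V^*$. Put
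$$Q(\sigma,\tau)=\{\tfrac12\sigma^2,\tau\}_\omega=\sigma\{\sigma,\tau\}_\omega.$$
This is homogeneous of degree one, and it restricts to $\omega(a,b)a$. Moreover,
$$\begin{aligned}
Q_2(\sigma,\rho)Q(\tau,\rho)-Q_2(\tau,\rho)Q(\sigma,\rho)&=\{\{\tfrac12\sigma^2,\tfrac12\tau^2\}_\omega,\rho\}_\omega\\
&=\{\tau Q(\sigma,\tau),\rho\}_\omega\\
&=Q_1(\tau,\rho)Q(\sigma,\tau),
\end{aligned}$$
which is (1).

*The general case.* Let a smooth first-order operation be locally of form (L) or (S) on a dense open set. There it is polynomial of degree at most three in the jets, and $[a,b](x,y)$ depends only on the 1-jets of $a,b$ at $(x,y)$. Both properties hold everywhere by continuity.

The operation therefore extends to a first-order differential polynomial $Q$ on $A^\#$. This $Q$ satisfies (1) on a dense set, and hence everywhere. ∎

## 4. Proof of Corollary C

**1.** Apply Theorem A. A skew-symmetric operation independent of its first argument is zero. In (2), skew-symmetry gives $h=0$ and
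$$(\Phi_u(\tau)-\Phi_u(\sigma))\,Q(\sigma,\tau)=0.$$
Cancelling $Q$ shows that $\Phi$ is affine in $u$. So $Q$ is bi-affine on a dense open set, and hence everywhere.

**2.** Skew-symmetry excludes (S) by part 1, and it forces $c=0$ in (L). The first assertion thus follows from Theorem B. The second follows from part 1 and Theorem 0.

**3.** Uniqueness in the nondegenerate case is part of Theorem B.

Suppose the Lie affgebroid is split over a coordinate neighbourhood $W$. The bilinear part of its aff-Jacobi extension $Q^0$ vanishes over $W$, so $Q^0(\sigma,\tau)=D(\tau-\sigma)$ there. Every operation of this form satisfies (1), for any linear differential operator $D$. Hence, for $0\ne\chi\in C_c^\infty(W)$ and every $m\ge2$,
$$Q^0(\sigma,\tau)+\chi(x)\,\partial_{y^1}^m(\tau-\sigma)$$
is a bracket of order $m$ with the same restriction to affine sections. ∎

## 5. Examples

**Both forms can occur over a connected base.** Let $M=\mathbb R$, $A=V=M\times\mathbb R^3$ and $\omega_0=e^1\wedge e^2$. Let $\chi$ be smooth, zero for $x\le0$ and positive for $x>0$. Put
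$$[a,b]=\omega_0(a,b)\,(\chi(x)a+e_3).$$
For $x<0$ this is a bundle of Heisenberg algebras. For $x>0$ it has form (S), with $\omega=\chi\omega_0$ and $o=-e_3/\chi$. By Theorem B it extends to a unique bracket on $A^\#$.

**Theorem A needs the bracket to be defined on all jets.** On functions of one variable with positive derivative, $Q(\sigma,\tau)=\tau_z/\sigma_z$ satisfies (1). It is not polynomial in $\sigma_z$, so it cannot satisfy (2).

**Theorem A fails for merely smooth dependence on the jets.** Let $\chi_1,\chi_2$ be nonzero bump functions on $\mathbb R$ with disjoint supports. Then $Q(\sigma,\tau)=\chi_1(\sigma)\chi_2(\tau)$ satisfies (1) and vanishes on an open set of jets. Suppose (2) held with a smooth $\Phi$ whose derivative is nonzero on a dense subset of each fibre. The bi-affine operator $\{\cdot,\cdot\}+h$ would vanish on an open set of jets, and hence identically. This would force $Q=0$.
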